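# Counting cycles by cyclic descents: a short bijective proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakeri counted the $n$-cycles with $d$ cyclic descents using a realization theorem for periodic orbits of circle maps. His formula also follows from work of Fulman on the Whitehouse module. We give a one-page proof from the definitions. It rests on an explicit bijection, obtained by summing the first $n$ iterates of an increasing map of $\mathbb Z$. The same bijection gives the joint distribution of cyclic descents and rotational symmetry, which Zakeri left open.

## 1. Introduction

Fix $n\ge2$. Permutations act on $\{0,1,\dots,n-1\}$, which we identify with $\mathbb Z/n$. The *degree*, or *cyclic descent number*, of a permutation $\nu$ is
$$
\deg\nu=\#\{0\le i<n:\nu(i)>\nu(i+1)\},\qquad\text{where }\nu(n):=\nu(0).
$$
Let $N_{n,d}$ be the number of $n$-cycles of degree $d$. For $k\ge1$ put
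$$
[r]_k=1+k+\dots+k^{r-1},\qquad \Delta_n(k)=\sum_{r\mid n}\mu(n/r)\,[r]_k,
$$
where $\mu$ is the Möbius function.

**Theorem 1** (Zakeri [Z, Theorem 1.1]). *For all $n\ge2$ and $d\ge1$,*
$$
N_{n,d}=\sum_{k=1}^d(-1)^{d-k}\binom n{d-k}\Delta_n(k).
$$

### Previous proofs

I know of two proofs in the literature.

Zakeri's proof uses the theorem of C. L. Petersen and Zakeri [PZ] that counts the periodic orbits of $x\mapsto kx\pmod 1$ realizing a given cycle. That theorem is proved by applying Perron–Frobenius theory to an associated Markov chain. The counts are then summed over the rotated conjugates of the cycle, using its signature and symmetry order, and the resulting relations are inverted.

Fulman [F] found the joint distribution of cycle type and cyclic descent number, using Eulerian idempotents and theorems of Hanlon and Whitehouse. As reported in [Z], this also yields Theorem 1. Zakeri asks there for a purely combinatorial approach, for $n$-cycles or for other conjugacy classes.

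One can shorten the first proof by writing periodic points in base $k$ and replacing the Markov chain with the Gessel–Reutenauer necklace bijection [GR]. That bijection, however, keeps track of ordinary descents. After proving it, one still has to find how the descent number varies over the rotated conjugates of a cycle, combine the resulting binomial coefficients, divide by $k-1$, and treat $k=1$ separately.

### What is new

Section 2 proves Theorem 1 by a direct bijection between the increasing lifts of $n$-cycles to $\mathbb Z$ and a set of $\Delta_n(k)$ integers. The key observation is that, for such a lift $f$, the finite sum
$$
\mathrm{id}+f+f^2+\dots+f^{n-1}
$$
of its iterates conjugates $f$ to an affine map. This sum is automatically strictly increasing, so no argument is needed to show that the points of the resulting orbit are distinct and correctly ordered.

The proof uses no realization theorem, necklace bijection, representation theory or summation over conjugates. It treats all $k\ge1$ alike, and the only result it quotes is Möbius inversion. It answers Zakeri's question for $n$-cycles. Other conjugacy classes are not considered here.

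Sections 3 and 4 are applications and are not needed for Theorem 1. Section 3 gives short derivations of Zakeri's mean, variance and central limit theorem. Section 4 gives closed formulas for the refined counts left open in [Z, §§2.3, 4.3]. To my knowledge these formulas are new.

## 2. Proof of Theorem 1

For an integer $k\ge1$, a *$k$-lift* of an $n$-cycle $\nu$ is a strictly increasing map $f:\mathbb Z\to\mathbb Z$ that reduces to $\nu$ modulo $n$ and satisfies
$$
f(i+n)=f(i)+kn\quad(i\in\mathbb Z),\qquad 0\le f(0)<n.
$$
Let $L_k$ be the total number of $k$-lifts of all $n$-cycles. We compute $L_k$ in two ways.

### Step 1. Counting the lifts of each cycle

Write $f(i)=\nu(i)+nq_i$ for $0\le i\le n$. The $k$-lifts of $\nu$ correspond to the integer sequences
$$
0=q_0\le q_1\le\dots\le q_n=k,\qquad q_i<q_{i+1}\ \text{ whenever }\ \nu(i)>\nu(i+1).
$$
So we are choosing $n$ nonnegative differences with sum $k$, of which $\deg\nu$ specified ones must be positive. The number of choices is the coefficient of $x^k$ in $x^{\deg\nu}/(1-x)^n$. Summing over $\nu$ gives
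$$
\sum_{d\ge1}N_{n,d}\,x^d=(1-x)^n\sum_{k\ge1}L_k\,x^k. \tag{1}
$$
By comparing coefficients of $x^d$, we see that it suffices to prove $L_k=\Delta_n(k)$.

### Step 2. A set of size $\Delta_n(k)$

Fix $k\ge1$ and put $M=[n]_k$. For an integer $0\le a<M$, let $T_a(y)=ky+a$. Then $T_a^t(0)=a[t]_k$, and in particular $T_a^n(0)=aM$. Thus, modulo $M$, the point $0$ is periodic under $T_a$, with least period dividing $n$. Call $a$ *primitive* if this period is $n$.

Let $r\mid n$. The period divides $r$ if and only if $M\mid a[r]_k$. Since $[r]_k$ divides $M$, this holds for exactly $[r]_k$ values of $a$. By Möbius inversion, there are exactly $\Delta_n(k)$ primitive values.

### Step 3. The bijection

Let $a$ be primitive. List the integers whose residues modulo $M$ lie in the $T_a$-orbit of $0$ as
$$
\dots<h(-1)<h(0)=0<h(1)<\cdots.
$$
This set consists of $n$ residue classes, and $T_a$ maps it into itself. Hence
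$$
h(i+n)=h(i)+M,\qquad h(f(i))=k\,h(i)+a \tag{2}
$$
for a unique map $f=f_a:\mathbb Z\to\mathbb Z$.

*The map $f_a$ is a $k$-lift.* It is strictly increasing because $h$ and $T_a$ are. By (2),
$$
h(f_a(i+n))=h(f_a(i))+kM=h(f_a(i)+kn),
$$
so $f_a(i+n)=f_a(i)+kn$. From $h(0)\le a<h(n)$ we get $0\le f_a(0)<n$. Finally, $h$ identifies $\mathbb Z/n$ with the orbit of $0$, so $f_a$ reduces to an $n$-cycle.

*The map $a\mapsto f_a$ is injective.* We have $h(f_a^n(0))=T_a^n(0)=aM=h(an)$, so
$$
a=f_a^n(0)/n. \tag{3}
$$

*The map $a\mapsto f_a$ is surjective.* Let $f$ be any $k$-lift of an $n$-cycle, and put
$$
S(i)=i+f(i)+f^2(i)+\dots+f^{n-1}(i).
$$
Then $S$ is strictly increasing. Also $S(i+n)=S(i)+Mn$, because $f^t(i+n)=f^t(i)+k^tn$.

The $n$ terms of $S(i)$ represent each residue modulo $n$ exactly once. Therefore $S(i)\bmod n$ does not depend on $i$. Since $g(j)=f(j)-kj$ has period $n$, the quantity
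$$
S(f(i))-kS(i)=\sum_{t=0}^{n-1}g(f^t(i))=\sum_{j=0}^{n-1}g(j)
$$
does not depend on $i$ either. Thus
$$
h(i):=\frac{S(i)-S(0)}n
$$
is a strictly increasing integer sequence, with $h(0)=0$, that satisfies (2) for some constant $a$. Taking $i=0$ gives $a=h(f(0))$, so $0\le a<h(n)=M$.

By (2), $h$ induces an injection $\mathbb Z/n\to\mathbb Z/M$ that carries the $n$-cycle induced by $f$ onto the $T_a$-orbit of $0$. So $a$ is primitive, $h$ is the listing used to define $f_a$, and $f=f_a$.

Hence $L_k=\Delta_n(k)$, and Theorem 1 follows from (1). ∎

**Example.** Take $n=4$, $k=2$ and $a=3$. Modulo $M=15$, the orbit of $0$ under $y\mapsto2y+3$ is $0\to3\to9\to6\to0$. At $i=0,1,2,3$, the map $h$ takes the values $0,3,6,9$, and $f_3$ takes the values $1,3,4,6$. So $f_3$ lifts the cycle $(0\,1\,3\,2)$. In the other direction, $S$ takes the values $10,22,34,46$, and $(S-10)/4$ recovers $h$.

**Sources of the ideas.** Step 1 is the standard count of sequences compatible with a permutation. For its cyclic form, compare [P] and the winding vectors of [PZ, §4]. Reading a cycle from the order of a periodic orbit is common to [GR] and [PZ]. Indeed, for $k\ge2$, the substitution $x=((k-1)y+a)/(k^n-1)$ turns $T_a$ into the map $x\mapsto kx$ used in [Z]. The sum $S$ adapts the classical device of linearizing a map by averaging its iterates, familiar for circle homeomorphisms (see [H]). It works here for every $k$ because $f$ is transitive modulo $n$.

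## 3. Mean, variance and asymptotic normality

**Corollary 2** ([Z, Theorems 1.2 and 1.3]). *Let $D$ be the degree of a uniformly random $n$-cycle. Then*
$$
\mathbb E D=\frac n2-\frac1{n-1}\quad(n\ge3),\qquad
\operatorname{Var}D=\frac n{12}+\frac n{(n-1)^2(n-2)}\quad(n\ge5).
$$
*As $n\to\infty$, $(D-\mathbb ED)/\sqrt{\operatorname{Var}D}$ converges in distribution to the standard normal law.*

*Proof.* Write $\Delta_n(k)=\sum_{j=0}^{n-1}c_jk^j$, where $c_j=\sum_{r\mid n,\ r>j}\mu(n/r)$. Then $|c_j|\le n$, and $c_j=1$ for $\lfloor n/2\rfloor\le j\le n-1$.

Divide (1) by $(1-x)^n$ and extract the coefficient of $x^k$ for $k\ge n$. As there are $(n-1)!$ cycles, we obtain
$$
\mathbb E\prod_{j=1}^{n-1}(k-D+j)=\Delta_n(k),
$$
which is therefore an identity of polynomials in $k$. Put $Z=n/2-D$. The numbers $j-n/2$, for $1\le j<n$, have sum $0$ and sum of squares $n(n-1)(n-2)/12$. So the product equals
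$$
(k+Z)^{n-1}-\frac n{12}\binom{n-1}2(k+Z)^{n-3}+\text{lower powers of }(k+Z).
$$
Comparing coefficients of $k^{n-2}$ and $k^{n-3}$ gives
$$
(n-1)\,\mathbb EZ=1\quad(n\ge3),\qquad
\binom{n-1}2\Big(\mathbb EZ^2-\frac n{12}\Big)=1\quad(n\ge5).
$$
The stated mean and variance follow.

For normality we use two classical facts about the ordinary descent number $\operatorname{des}$ on the full symmetric group $S_m$. The first is Euler's identity [S, §1.4]:
$$
A_m(x):=\sum_{\pi\in S_m}x^{1+\operatorname{des}\pi}=(1-x)^{m+1}\sum_{k\ge1}k^mx^k\qquad(m\ge0).
$$
The second is that, for uniform $\pi\in S_{n-1}$, the variable $(1+\operatorname{des}\pi-n/2)/\sqrt{n/12}$ converges in distribution to the standard normal law [B].

By (1) and Euler's identity,
$$
\sum_dN_{n,d}x^d-A_{n-1}(x)=\sum_{j=0}^{n-2}c_j(1-x)^{n-1-j}A_j(x).
$$
The absolute values of the coefficients of the $j$-th term sum to at most $|c_j|u_j$, where $u_j=2^{n-1-j}j!$. Since $u_j/u_{j-1}=j/2$ increases with $j$, we have $u_j\le\max(u_0,u_{n-4})=O((n-4)!)$ for $j\le n-4$. The total over all $j$ is therefore at most
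$$
2(n-2)!+4n(n-3)!+O\big(n^2(n-4)!\big)=O\big((n-2)!\big).
$$
Dividing by $(n-1)!$ shows that the laws of $D$ and $1+\operatorname{des}\pi$ have total variation distance $O(1/n)$. Hence $(D-n/2)/\sqrt{n/12}$ is asymptotically standard normal. This proves the claim, since $\mathbb ED=n/2+o(1)$ and $\operatorname{Var}D=n/12+o(1)$. ∎

## 4. Cycles with rotational symmetry

Let $\rho(i)=i+1$ on $\mathbb Z/n$, and let $\varphi$ be Euler's totient function. Following [Z], let $N^s_{n,d}$ count the $n$-cycles of degree $d$ that commute with exactly $s$ elements of $\langle\rho\rangle$. Let $T_{n,d}$ count the $n$-cycles of degree $d$ up to conjugation by $\langle\rho\rangle$.

For $s\mid n$, let $F^s_{n,d}$ count the $n$-cycles of degree $d$ that commute with $\rho^{n/s}$. Möbius inversion and Burnside's lemma give
$$
N^s_{n,d}=\sum_{j\mid (n/s)}\mu(j)F^{sj}_{n,d},\qquad
T_{n,d}=\frac1n\sum_{s\mid n}\varphi(s)F^s_{n,d}.
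$$
So the following theorem gives closed formulas for both.

**Theorem 3.** *If $n=rs$, then*
$$
\sum_dF^s_{n,d}\,x^d=\varphi(s)\,(1-x^s)^r
\sum_{\substack{k\ge1\\ k\equiv1\ (\mathrm{mod}\ s)}}x^k
\sum_{\substack{e\mid r\\ \gcd(e,s)=1}}\mu(e)\,[r/e]_k .
$$

*Proof.* Call a $k$-lift $f$ *symmetric* if $k\equiv1\pmod s$ and $f(i+r)=f(i)+kr$ for all $i$. Its cycle then commutes with $\rho^r$. We count symmetric lifts in two ways.

Suppose that the $n$-cycle $\nu$ has degree $d$ and commutes with $\rho^r$. By Step 1 it has a unique $d$-lift $f$, whose increments $f(i+1)-f(i)$ are the least positive residues of $\nu(i+1)-\nu(i)$ modulo $n$. These increments are $r$-periodic, so $f(i+r)=f(i)+dr$. Reducing modulo $n$ gives $d\equiv1\pmod s$. The symmetric lifts of $\nu$ are obtained by adding nonnegative multiples of $n$ to these increments in an $r$-periodic way. Their generating function by $k$ is therefore $x^d/(1-x^s)^r$.

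Now fix $k\equiv1\pmod s$. Apply Steps 2 and 3 with $r$ in place of $n$; they are also valid for $r=1$. A symmetric $k$-lift induces an $r$-cycle modulo $r$, so it is uniquely of the form
$$
f=f_b+cr,\qquad 0\le b<[r]_k\ \text{ primitive},\qquad 0\le c<s.
$$
Conversely, take any map of this form and put $a=b+c[r]_k$. Induction gives $f^t=f_b^t+cr[t]_k$, so $f^r(0)=ar$ by (3). The orbit of $0$ lies in $r\mathbb Z$ exactly at the times divisible by $r$. Modulo $n$, the map $f$ commutes with $\rho^r$, so $f^r$ acts on $r\mathbb Z/n\mathbb Z$ as translation by $ar$. Hence $f$ induces an $n$-cycle if and only if $\gcd(a,s)=1$.

We must therefore count the integers $0\le a<s[r]_k$ that are coprime to $s$ and have primitive residue $b$ modulo $[r]_k$. For $e\mid r$, the period attached to $b$ in Step 2 divides $r/e$ exactly when
$$
a=u\cdot\frac{[r]_k}{[r/e]_k}\quad\text{for an integer }0\le u<s[r/e]_k.
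$$
The fraction is a sum of $e$ powers of $k$, so it is congruent to $e$ modulo $s$. The number of such $a$ coprime to $s$ is thus $\varphi(s)[r/e]_k$ if $\gcd(e,s)=1$, and $0$ otherwise. By Möbius inversion, the number of symmetric $k$-lifts is
$$
\varphi(s)\sum_{e\mid r,\ \gcd(e,s)=1}\mu(e)\,[r/e]_k.
$$
Equating the two counts proves the theorem. ∎

For $n=8$ and $s=2,4,8$, Theorem 3 gives $4x+24x^3+20x^5$, $4x+4x^5$ and $4x$, respectively. With $N_{8,3}=1432$ and $N_{8,5}=980$, we get
$$
T_{8,3}=\frac{1432+24}8=182,\qquad T_{8,5}=\frac{980+20+2\cdot4}8=126,
$$
in agreement with the values computed in [Z, §4.3].
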